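\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Sym}{\operatorname{Sym}}
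\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Conf}{\operatorname{Conf}}

\title{Kontsevich's theorem fails for $1$-cocycles of string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We show that rational weight systems do not classify the finite-type $1$-cohomology classes of string links in $\RR^3$, as soon as there are two strands. On $k\geq 2$ strands and in every large order $n$, at least $k^n/n^2$ independent weight systems are principal parts of finite-type $1$-cocycles that vanish on every loop. On $16$ strands there is an example of order $17$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Vassiliev's theory \cite{Vassiliev} attaches to a space of knots or links a finite-dimensional space of \emph{weight systems}, for each cohomological degree and each order. In degree zero, Kontsevich's theorem \cite{Kontsevich,BarNatan} says that the rational weight systems of order $n$ are exactly the invariants of order $n$, modulo those of lower order. This statement has two halves. The difficult one is that every weight system can be integrated. The other one, that the result is not zero, is obvious: every chord diagram is realized by a singular knot.

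In degree one, much is now known about the first half. A.~Mortier produced $1$-cocycles of long knots from Polyak--Viro formulas \cite{Mortier}, and later from an analogue of the Kontsevich integral \cite{MortierKI}. S.~Moriya \cite{Moriya} proved that Vassiliev's spectral sequence degenerates over $\QQ$; see \cite{Beyond} for an application in order $4$. The second half, however, is no longer obvious. It has been checked by evaluation on particular loops, for the Teiblum--Turchin class and its relatives in order $3$ \cite{TurchinTT,Sakai,Mortier} and for combinatorial cocycles of order $4$ \cite{Zhang}. The general case is pointed out as unclear in \cite{Moriya}. In $\RR^d$ with $d\geq4$ there is no such problem, since weight systems compute the whole rational cohomology of long knots \cite{LTV} and of string links \cite{ST}. Does Kontsevich's theorem hold for $1$-cocycles in dimension three?

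We prove that for string links it does not. Finite-type cocycles are defined here by means of embedding calculus (Definition~\ref{def:ft}).

\begin{maintheorem}
Let $k\geq2$. For every sufficiently large $n$, there is a space of dimension at least $k^n/n^2$ of rational weight systems of degree $1$ and order $n$ on $k$ strands, each of which is the principal part of a finite-type $1$-cocycle that vanishes on every loop of string links in $\RR^3$.

In particular, the dimension of the space of $1$-cohomology classes of order $n$, modulo lower order, falls short of the number of weight systems by at least $k^n/n^2$. For $k=16$, it falls short already in order $17$.
\end{maintheorem}

The reason can be stated informally. Rationally, all loops of string links come from tori in their exteriors, and a torus has an abelian fundamental group. This forces the hairs of the graphs produced by a loop to commute. Graph homology is subject to no such constraint, and the difference appears for graphs with two loops.

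In Section~\ref{sec:tower} we recall the framework and state the constraint (Theorem~\ref{thm:constraint}). Section~\ref{sec:method} proves it, by regarding the leading term of a satellite loop as a finite-type invariant of the pattern. In the last section we count the graph homology classes that violate the constraint.

Our method needs two strands. For long knots, which are the setting of \cite{Mortier}, the constraint is empty and we do not settle the question.

\section*{Acknowledgements}

Several ingredients are borrowed. The description of loops of knots by tori goes back to A.~Hatcher and R.~Budney \cite{HatcherModuli,Budney}. We use K.~Johannson's theorem in the manner of Hatcher and McCullough \cite{HM}. The description of two-loop graph homology in Section~\ref{sec:twoloop} is a version with several colours of results of \cite{CCTW,TW}, and the graph homology class used on $16$ strands was found in \cite{CCTW}, in the context of high-dimensional embeddings.

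\section{Finite-type cohomology from the viewpoint of embedding calculus}\label{sec:tower}

\subsection{General principle}

All homology groups have rational coefficients. Let $B=D^2\times[0,1]$. Let $M$ be a disjoint union of $k$ arcs, embedded in $B$ as vertical segments over $k$ points of a circle concentric with $\partial D^2$. The space $\cL_k$ of \emph{string links} consists of the embeddings $M\to B$ that agree with this one near $\partial M$.

As is customary, we work modulo immersions. For an open set $U\subset M$ containing $\partial M$, let $E(U)$ be the space of embeddings $U\times D^2\to B$, standard near the ends, equipped with a path of immersions to the standard embedding. Put $\bL_k=E(M)$. The forgetful map $\bL_k\to\cL_k$ is the principal fibration induced by the tangent map $\cL_k\to(\Omega S^2)^k$, which is null-homotopic strand by strand \cite{Sinha}. Hence every loop in $\cL_k$ lifts to $\bL_k$, and two lifts differ by a free loop in the fibre $(\Omega^2S^2)^k$. The components of this fibre correspond to even framings.

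Let $\cO_N$ be the poset of those $U$ which consist of a collar of $\partial M$ and at most $N$ further intervals, and set
\[
T_N=\operatorname*{holim}_{U\in\cO_N}C_*(E(U);\QQ).
\]
The intervals and collars may be required to be as short as one likes \cite{Weiss}. These complexes form a tower under $C_*(\bL_k)$, which is the tower of partial totalizations of a $k$-fold cosimplicial chain complex; see \cite{Sinha,Volic,MV}. The homology of the $N$-th layer is
\[
E^1_N=\bigoplus_{N_1+\dots+N_k=N}\overline H_{*+N}(\Conf_N(\RR^3)),
\]
where the bar denotes the classes killed by forgetting any one point. A class in $\overline H_{2n}$ has \emph{order} $n$ and \emph{degree} $i=2n-N$. There is no odd homology.

We denote the second page of the spectral sequence by $\cA=\bigoplus\cA_{i,n}$. Thus $\cA_{0,n}$ is the space of chord diagrams with $n$ chords modulo the $4$T relation. For knots, $\cA$ is dual to Vassiliev's first page, up to the factor that comes from $\Omega^2S^2$ \cite{TurchinOther}.

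Put
\[
\hH_i=\varprojlim_N H_i(T_N),\qquad F_n\hH_i=\ker\big(\hH_i\to H_i(T_{2n-i-1})\big).
\]
The associated graded space is $E^\infty$. A point $L$ of $\bL_k$ has a class $[L]\in\hH_0$, and a loop $\gamma$ has a class $[\gamma]\in\hH_1$.

The inclusion of a layer induces a map $\cA_{i,n}\to H_i(T_{2n-i})$. We say that $x\in\cA_{i,n}$ is a \emph{leading term} of $z\in F_n\hH_i$ if $x$ and $z$ have the same image in $H_i(T_{2n-i})$. Every $z\in F_n$ has a leading term, which is unique modulo the images of the higher differentials. By parity, $0$ is a leading term if and only if $z\in F_{n+1}$.

\begin{definition}\label{def:ft}
A \emph{weight system} of degree $1$ and order $n$ is a linear form on $\cA_{1,n}$. A \emph{finite-type $1$-cocycle} of order at most $n$ is a linear form on $H_1(T_{2n-1})$. Its pull-back to $\cA_{1,n}$ is its \emph{principal part}, and its pull-back to $H_1(\bL_k)$ is the cohomology class that it represents. Such cohomology classes form a subspace $H^1_{\leq n}\subset H^1(\bL_k)$.

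An element of $\cA_{1,n}$ is \emph{realizable} if it is a leading term of a linear combination of classes of loops. Realizable elements form a subspace $R_n$.
\end{definition}

Kontsevich's theorem in degree one would say that $H^1_{\leq n}/H^1_{\leq n-1}$ is dual to $\cA_{1,n}$.

\begin{lemma}\label{lem:dual}
A weight system is the principal part of a finite-type $1$-cocycle that vanishes on all loops if and only if it vanishes on $R_n$. Moreover, $\dim H^1_{\leq n}/H^1_{\leq n-1}\leq\dim R_n$.
\end{lemma}

\begin{proof}
Let $I_n$ be the image of $H_1(\bL_k)$ in $H_1(T_{2n-1})$. Then $R_n$ is the kernel of $\cA_{1,n}\to H_1(T_{2n-1})/I_n$, which gives the first claim. The space $H^1_{\leq n}/H^1_{\leq n-1}$ is dual to the kernel of $I_n\to I_{n-1}$, and $R_n$ maps onto this kernel.
\end{proof}

\subsection{Diagrams and operations}

\subsubsection{Notations and basic notions}

The space $\cA$ is the homology of the complex of Jacobi diagrams on $k$ strands in which vertices of higher valence are allowed, with the differential that splits a vertex. As in degree zero \cite{BarNatan}, the strands can be traded for colours.

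Let $V=\QQ^k$, with basis $x_1,\dots,x_k$. A \emph{hairy graph} is a connected graph whose univalent vertices, the \emph{hairs}, are labelled multilinearly by $V$, and whose other vertices have valence at least $3$. Its degree is the sum of the numbers $\operatorname{val}(v)-3$ over the latter. It is oriented in such a way that, in degree zero, one has the usual AS relation. Let $\cH(V)$ be the homology of the complex of hairy graphs. We use two known facts. They are stated in the references for an odd ambient dimension $d\geq5$, but $\cA$ does not depend on the odd number $d$, up to regrading.

\begin{enumerate}
\item Averaging over all ways of attaching the hairs $x_i$ to the $i$-th strand gives an isomorphism of coalgebras $\Sym\cH(V)\cong\cA$ \cite{TurchinHodge,STT1}. So $\cH(V)$ is the primitive part of $\cA$. A graph with $g$ loops and $h$ hairs has order $g+h-1$.
\item The part of $\cH(V)$ with at most one loop is concentrated in degree $0$ \cite{STT2}.
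\end{enumerate}

Let $\fh(V)\subset\cH(V)$ be the part of degree $1$ with two loops. Let $\fh[k]\subset\fh(\QQ^k)$ be the part in which every colour occurs exactly once. It has order $k+1$, and the symmetric group $S_k$ acts on it.

Write $\ff(V)$ for the free Lie algebra on $V$. A homomorphism $\ff(V)\to\ff(V')$ induces a map $\fh(V)\to\fh(V')$, by grafting trees in place of the hairs.

\begin{definition}
The \emph{commuting part} $\fc(V)\subset\fh(V)$ is the span of the images of $\fh(\QQ)$ under all homomorphisms from the one-dimensional Lie algebra $\ff(\QQ)$ to $\ff(V)$.
\end{definition}

In other words, one takes a class with a single colour and substitutes the same Lie polynomial for every hair. The subspace $\fc(V)$ is natural in $\ff(V)$, hence graded. The following is proved in Section~\ref{sec:method}.

\begin{theorem}\label{thm:constraint}
For all $k$ and $n$, one has $R_n\cap\fh(V)\subset\fc(V)$.
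\end{theorem}

\subsubsection{Gluing, deleting and cabling}

Take a point of $\bL_k$ and $r$ disjoint balls in $B$, the \emph{holes}. Suppose that each hole is identified with $B$ so that the link meets it in a trivial string link, whose strands may run in either direction. Refilling the holes defines a \emph{gluing map}
\[
\bL_{k_1}\times\dots\times\bL_{k_r}\to\bL_k .
\]
The paths of immersions are performed first in the holes, then on the whole link. Special cases are the \emph{product} $LL'$ ($L$ followed by $L'$), the conjugation by a braid, and the addition of a trivial strand.

The \emph{deletion} $e_i\colon\bL_k\to\bL_k$ forgets the $i$-th strand, pushes the others off the radial wall that joins the $i$-th standard strand to the side of $B$, and puts the standard strand back. Up to homotopy, the $e_i$ are commuting idempotents that respect the product.

For $a=(a_1,\dots,a_k)$ with $a_i\geq0$, the \emph{cabling} $\psi_a\colon\bL_k\to\bL_{a_1+\dots+a_k}$ replaces the $i$-th strand with $a_i$ parallel strands.

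\begin{proposition}\label{prop:ops}
\leavevmode
\begin{enumerate}
\item A gluing map sends $F_{n_1}\otimes\dots\otimes F_{n_r}$ to $F_{n_1+\dots+n_r}$. Deletion and cabling preserve the filtration.
\item On leading terms, the product stacks diagrams, conjugation by a braid permutes the strands, $e_i$ kills the diagrams that touch the $i$-th strand and fixes the others, and $\psi_a$ replaces $x_i$ with the sum of the corresponding $a_i$ colours.
\item The product and the diagonal make each page $E^r$, $r\geq2$, a cocommutative differential Hopf algebra, and $\hH$ a complete one. Deletion, cabling, conjugation and the addition of a strand respect these structures.
\end{enumerate}
\end{proposition}

\begin{proof}
These are standard properties of the tower, and we recall the reasons. The complex $T_N(U)$ is defined for every open set $U$, and is determined by its values on $\cO_N$. The homotopy fibre $F^{b}(U)$ of $T_N(U)\to T_{b-1}(U)$ is acyclic when $U$ has fewer than $b$ intervals.

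A gluing map is the value at $U=M$ of natural maps $\prod_jE(U_j)\to E(U)$, where $U_j$ is the part of $U$ in the $j$-th hole, with collars added. If $U$ has fewer than $\sum b_j$ short intervals, then some $U_j$ has fewer than $b_j$, and $\bigotimes F^{b_j}(U_j)$ is acyclic. Hence $\bigotimes F^{b_j}$ maps to $F^{\sum b_j}$, and we get a pairing of spectral sequences. Deletion and cabling are natural in the same way. For cabling, $U$ is sent to its projection to $M$, which has no more intervals than $U$.

On the first page, each map is determined by its effect on configurations of $N$ points, and this gives the formulas of point~2. For cabling one gets the sum over all lifts of the $N$ points. The coproduct is the usual one in the homology spectral sequence of a cosimplicial space, given by the diagonal and the Eilenberg--Zilber theorem; it is natural.
\end{proof}

The difference of any two points of $\bL_k$ lies in $F_1$. So, by point~1, the alternating sum of the resolutions of a string link with $n$ double points lies in $F_n$.

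We also note a consequence of the STU relation. Let $y\in\fh[k]$, and let $t$ be the chord that joins the $i$-th strand to a new strand numbered $k+1$. Then
\begin{equation}\label{eq:STU}
ty-yt=\pm\,y\big(x_i\mapsto[x_i,x_{k+1}]\big).
\end{equation}

\subsubsection{The two-loop term of a loop}

For $T\subset\{1,\dots,k\}$ put $\Br_T=\prod_{i\in T}(1-e_i)$, and write $\Br$ when $T$ is the whole set. On $\cH(V)$, the operator $\Br_T$ is the projection onto the graphs that carry all the colours of $T$.

\begin{lemma}\label{lem:prim}
\leavevmode
\begin{enumerate}
\item A primitive element of $F_n\hH_i$ has a leading term in $\cH(V)$.
\item If $z\in\hH_1$ is primitive, then $\Br_Tz\in F_{|T|+1}$.
\item If $z\in\hH_1$ is primitive, then $\Br z$ has a unique leading term in $\fh[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Milnor--Moore theorem, $E^r$ is the enveloping algebra of its primitive part $P^r$, which is stable under the differential. In characteristic zero, taking homology commutes with taking enveloping algebras \cite[Appendix~B]{Quillen}. Therefore $P^{r+1}=H(P^r)$. The pages are finite-dimensional in each order, so $P^\infty$ is a subquotient of $P^2=\cH(V)$. This proves point~1.

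A graph that carries all the colours of $T$ and has order at most $|T|$ has at most one loop. Such graphs have no homology in positive degree. Point~2 follows by applying point~1 and $\Br_T$ in each order up to $|T|$. Likewise, a homology class of degree $1$ and order $k+1$ that carries all $k$ colours has two loops and $k$ hairs. This gives the existence in point~3.

For uniqueness, suppose that a non-zero element of $\fh[k]$ is hit by a higher differential. Then it is hit by a primitive class of degree $2$ and of smaller order. After applying $\Br$, this class carries all $k$ colours. We have just seen that there is no such class.
\end{proof}

For $z\in\hH_1$, let $\sum z'\otimes z''$ be the part of its coproduct in $\hH_1\widehat\otimes\hH_0$, and put
\[
\pi(z)=\sum z'\,S(z''),
\]
where $S$ is the antipode. The map $\pi$ is a filtered projection of $\hH_1$ onto its primitive part. The same formula defines the induced map on $E^\infty$, which therefore fixes primitive leading terms. For a loop $\gamma$ in $\bL_k$ based at $L$ we write
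\[
\xi(\gamma)=\pi[\gamma]=[\gamma]\,[L]^{-1}.
\]
For any point $L'$ of $\bL_k$ one has
\begin{equation}\label{eq:xi}
\xi(\gamma L')=\xi(\gamma),\qquad \xi(L'\gamma)=[L']\,\xi(\gamma)\,[L']^{-1}.
\end{equation}

\begin{definition}
The \emph{two-loop term} $\delta(z)\in\fh[k]$ of a class $z\in\hH_1$ is the leading term of $\Br\pi(z)$ given by Lemma~\ref{lem:prim}. It depends linearly on $z$.
\end{definition}

\begin{lemma}\label{lem:lift}
If $k\geq2$, the map $\delta\colon H_1(\bL_k)\to\fh[k]$ factors through $H_1(\cL_k)$.
\end{lemma}

\begin{proof}
The fibre $(\Omega^2S^2)^k$ acts on $\bL_k$ by the product with trivial links, on either side. Two lifts of a loop are thus freely homotopic to $\gamma$ and $\theta\gamma f$, where $f$ is a point of the fibre and $\theta$ is a based loop in it. We have $\xi(\theta\gamma f)=[\theta]+\xi(\gamma)$. The class $[\theta]$ is a sum of classes each of which involves a single strand, so it is killed by $\Br$.
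\end{proof}

\section{General method for bounding the leading terms of loops}\label{sec:method}

Until the end of Section~\ref{sec:reduction} we assume that $k\geq2$.

\subsection{Satellite loops and the associated invariants}

Fix a vertical cylinder $Z$ in the interior of $B$, and a thinner concentric cylinder $Z_0\subset Z$ of the same height. The region between them is a solid torus, with an unknotted core $c$. Let $W$ be the closure of its complement in $B$. Then $W$ is a regular neighbourhood of the union of $\partial B$ and the axis of $B$.

A loop $J=(J_s)$ of zero-framed long knots is a loop of embeddings $Z_0\to Z$, fixed at both ends. We extend them by the identity to embeddings $h_s\colon W\to B$.

\begin{definition}
A \emph{pattern} is a string link $P$ in $B\setminus c$, considered up to isotopy in $B\setminus c$. After pushing $P$ into $W$, we obtain the \emph{satellite loop} $P(J)=(h_s\circ P)$ in $\cL_k$. We put
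\[
\Phi_J(P)=\delta(P(J))\in\fh[k].
\]
\end{definition}

\begin{lemma}\label{lem:span}
Satellite loops span $H_1(\cL_k)$.
\end{lemma}

\begin{proof}
Let $X$ be the exterior of a string link $L$, and let $\Gamma=\pi_0\Diff(X\operatorname{rel}\partial X)$. Every loop at $L$ can be framed. Since $\Diff(B\operatorname{rel}\partial B)$ is contractible \cite{HatcherSmale}, isotopy extension identifies $\Gamma$ with the fundamental group at $L$ of the space of framed string links.

We use Johannson's theorem \cite[Corollary~27.6]{Johannson}: in the mapping class group of a Haken manifold with a complete and useful boundary pattern, the Dehn twists along essential annuli and tori generate a subgroup of finite index.

The manifold $X$ is irreducible, since every strand reaches $\partial B$, and so it is Haken. Take as boundary pattern the $2$-cells dual to a flag triangulation of $\partial X$. It is useful, because every edge loop of length at most $3$ lies in a triangle. Its faces are discs, so there is no essential annulus, and $\Gamma$ is the finite-index subgroup of the classes that preserve the orientation and every cell. Hence $H_1(\Gamma;\QQ)$ is spanned by Dehn twists along incompressible tori.

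Such a torus bounds a compact region $Y$ in the interior of $B$, and $Y$ meets no strand. By incompressibility, $Y$ is not a solid torus. So $Y$ is a knot exterior, and the closure of $S^3\setminus Y$ is a solid torus. Identify this solid torus with $W\cup(S^3\setminus B)$, respecting the preferred longitudes and the ball $S^3\setminus B$. Up to isotopy, the resulting embedding $W\to B$ is of the form $h_0$ above, and $L=h_0\circ P$ for a pattern $P$.

The Dehn twist can be supported in $Y$. By the case of one strand, it then comes from a loop $J$ of zero-framed long knots with exterior $Y$. The loop of string links that corresponds to it is $P(J)$.
\end{proof}

From now on we fix $J$, lift it to $\bL_1$, and write $\Phi=\Phi_J$. Let $J^{(m)}$ be its $m$-cable, a loop in $\bL_m$, and let $K^{(m)}$ be the base point of this loop.

\begin{lemma}\label{lem:cable}
For every $T\subset\{1,\dots,m\}$, one has $\Br_T[K^{(m)}]\in F_{|T|}$ and $\Br_T[J^{(m)}]\in F_{|T|+1}$.
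\end{lemma}

\begin{proof}
Write $[K^{(m)}]=\exp u$ and $[J^{(m)}]=\xi\exp u$, with $u$ and $\xi$ primitive. For $A\subset T$ put
\[
u_A=\Br_A\prod_{i\in T\setminus A}e_i\;u,
\]
so that $u=\sum u_A$, and decompose $\xi=\sum\xi_A$ in the same way. By Lemma~\ref{lem:prim}, $\xi_A\in F_{|A|+1}$.

We claim that $u_A\in F_{|A|}$. This element is an alternating sum of logarithms of string links, each of which is a zero-framed cable of a knot together with trivial strands. All Milnor invariants of such a link vanish. Indeed, the longitudes of the cable come from the commutator subgroup of the knot group, whose nilpotent quotients are cyclic. By \cite{HabeggerMasbaum}, the Kontsevich integral of a string link with vanishing Milnor invariants has a trivial tree part.

Regard $u_A$ as an element of the algebra of framed string links, completed for the Vassiliev filtration. Its Kontsevich integral is then a series of connected graphs with at least one loop. The lowest term of this series is killed by $e_i$ for each $i\in A$, so it carries all the colours of $A$, and its order is at least $|A|$. Thus $u_A$ has Vassiliev filtration at least $|A|$, and the claim follows from the observation after Proposition~\ref{prop:ops}.

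Each $e_i$ with $i\in T$ is an algebra map, which kills $u_A$ and $\xi_A$ if $i\in A$ and fixes them otherwise. Consequently $\Br_T$ kills a product $\xi_{A_0}u_{A_1}\cdots u_{A_l}$ unless $A_0\cup\dots\cup A_l=T$, and in that case the product lies in $F_{|T|+1}$. The same argument applies to $\exp u$.
\end{proof}

A \emph{singular pattern} may have double points of two kinds: \emph{ordinary} ones, between two points of the strands, and double points between a strand and $c$. The circle $c$ itself stays fixed. As usual, $\Phi$ extends to singular patterns by the alternating sum over all resolutions.

\begin{proposition}\label{prop:finite}
The invariant $\Phi$ has the following properties.
\begin{enumerate}
\item It vanishes on singular patterns with more than $k$ double points.
\item $\Phi(PL')=\Phi(P)$ for every string link $L'$.
\item $\Phi(P)=0$ if some strand of $P$ is standard and its radial wall misses $c$ and the other strands.
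\end{enumerate}
\end{proposition}

\begin{proof}
Point~2 follows from \eqref{eq:xi}. In point~3, the loop $P(J)$ lies in the image of some $e_i$, and $\Br e_i=0$.

For point~1, arrange a singular pattern so that it crosses $Z$ in $m$ vertical segments. In one resolution of a double point on $c$, the corresponding segment goes through $Z_0$. In the other, it goes around the side of $Z$. Take as holes a cylinder slightly larger than $Z$ and a small ball at each ordinary double point.

All the resolutions now give loops in the image of one gluing map. The cylinder is filled with $J^{(m)}$, to which one applies $e_i$ for each segment that goes around the side. Each small ball is filled with a trivial link or with a clasp. This provides lifts $\gamma_\epsilon$ to $\bL_k$, with base points $L_\epsilon$, indexed by the vertices $\epsilon$ of a cube.

Say that a function from the vertices of the cube to $\hH$ has \emph{type} $b$ if its alternating sum over any $l$-dimensional face lies in $F_{l+b}$. By Lemma~\ref{lem:cable} and Proposition~\ref{prop:ops}, the function $[L_\epsilon]$ has type $0$ and the function $[\gamma_\epsilon]$ has type $1$. By the Leibniz rule for finite differences, types add under products. Hence $[L_\epsilon]^{-1}=\sum_j(1-[L_\epsilon])^j$ has type $0$, and $\xi(\gamma_\epsilon)$ has type $1$.

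If the cube has dimension greater than $k$, the alternating sum of the classes $\Br\xi(\gamma_\epsilon)$ therefore lies in $F_{k+2}$. Its leading term in $\fh[k]$ is zero.
\end{proof}

\subsection{Reduction to star diagrams}\label{sec:reduction}

A singular pattern has a chord diagram, drawn on $k$ strands and one circle, in which no chord has both ends on the circle. We speak of \emph{ordinary chords} and \emph{$c$-chords}.

Two singular patterns with the same diagram differ by crossing changes. So an invariant of patterns of order at most $d$ has a \emph{symbol}, which is a function of the diagrams with $d$ chords. The symbol satisfies the $4$T relation
\begin{equation}\label{eq:4T}
[t_{\alpha\beta},t_{\alpha\kappa}]=[t_{\alpha\kappa},t_{\beta\kappa}],
\end{equation}
where $\alpha$ and $\beta$ are small arcs of the strands, $\kappa$ is a small arc of $c$, and $t$ denotes a chord between two arcs.

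A \emph{star diagram} has one $c$-chord on each strand and no other chord. It is described by a cyclic word $w$ in which each letter $x_1,\dots,x_k$ occurs once. Let $s_k(w)\in\fh[k]$ be the value of $\Phi$ on a singular pattern with this diagram. It is well defined by Proposition~\ref{prop:finite}. We extend $s_k$ linearly.

\subsubsection*{Removing the ordinary chords}

\begin{lemma}\label{lem:star}
All values of $\Phi$ lie in the image of $s_k$.
\end{lemma}

\begin{proof}
Compose $\Phi$ with the projection to the cokernel of $s_k$, and suppose that the result is not zero. Let $d\leq k$ be its exact order. Among the diagrams on which its symbol does not vanish, choose one with as few ordinary chords as possible.

The right-hand side of \eqref{eq:4T} has fewer ordinary chords than the left-hand side. So the value of the symbol does not change when an end of a $c$-chord is moved past an end of an ordinary chord. Move the ends of all the $c$-chords to the beginning of the strands. The diagram is now that of a product $PL'$, where $L'$ contains all the ordinary double points. By point~2 of Proposition~\ref{prop:finite}, there are none.

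By point~3, every strand carries a chord. As $d\leq k$, the diagram is a star diagram, which is a contradiction.
\end{proof}

\subsubsection*{The values on star diagrams}

\begin{lemma}\label{lem:symbol}
\leavevmode
\begin{enumerate}
\item The map $s_k$ is $S_k$-equivariant.
\item If $w'$ is obtained from $w$ by the substitution $x_i\mapsto x_ix_{k+1}-x_{k+1}x_i$, then $s_{k+1}(w')$ is obtained from $s_k(w)$ by the substitution $x_i\mapsto[x_i,x_{k+1}]$, up to a sign independent of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be the singular pattern made of $k$ vertical strands that meet $c$ in the cyclic order $w_0=x_1\cdots x_k$. Orient $c$ so that the positive resolutions are those that go through $Z_0$. The alternating sum of the classes $\xi$ over the resolutions of $P_0$ is
\[
\eta_0=\Br\xi(J^{(k)})\in F_{k+1},
\]
and its leading term is $s_k(w_0)$.

Conjugate $P_0$ by a braid that relabels the strands by $\sigma\in S_k$. This gives a singular pattern $P_w$, whose diagram is the star $w=\sigma w_0$. The corresponding sum $\eta_w\in F_{k+1}$ is the conjugate of $\eta_0$, and has the leading term $\sigma s_k(w_0)$. This proves point~1.

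Add a trivial strand to $P_w$. Let $\tau$ be a pure braid obtained from the trivial one by a positive crossing change between the strands $i$ and $k+1$. Then $(\tau-1)P_w$ is the alternating sum of the resolutions of a singular pattern with diagram $tw$, where $t$ is the chord of \eqref{eq:STU}. By \eqref{eq:xi}, the corresponding sum of classes $\xi$ is
\[
[\tau]\,\eta_w\,[\tau]^{-1}-\eta_w .
\]
It lies in $F_{k+2}$, with leading term $t\,s_k(w)-s_k(w)\,t$.

On the other hand, the symbol of $\Phi$ on $k+1$ strands vanishes on the diagram $wt$, by point~2 of Proposition~\ref{prop:finite}. Relation \eqref{eq:4T} says that $tw-wt=\pm w'$. Point~2 now follows from \eqref{eq:STU}.
\end{proof}

\begin{proposition}\label{prop:delta}
The image of $\delta\colon H_1(\bL_k)\to\fh[k]$ is contained in the sum, over all loops of knots $J$, of the images of the maps $s_k$. This sum is contained in $\fc(\QQ^k)$.
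\end{proposition}

\begin{proof}
The first claim combines Lemmas~\ref{lem:lift}, \ref{lem:span} and~\ref{lem:star}.

By the Poincar\'e--Birkhoff--Witt theorem, the words in which each letter occurs once are spanned by symmetrized products
\[
w=\sum_{\sigma\in S_j}u_{\sigma(1)}\cdots u_{\sigma(j)}
\]
of Lie monomials $u_1,\dots,u_j$ in disjoint sets of letters. If $j=1$, then $w$ is a commutator, and it vanishes as a cyclic word. If $j\geq2$, put
\[
y=s_j\Big(\sum_{\sigma\in S_j}x_{\sigma(1)}\cdots x_{\sigma(j)}\Big)\in\fh[j].
\]
By Lemma~\ref{lem:symbol}, the class $y$ is $S_j$-invariant, and repeated substitution gives $s_k(w)=\pm y(u_1,\dots,u_j)$. By polarization, this is a linear combination of classes $y(u,\dots,u)$ with $u\in\ff(\QQ^k)$. These lie in $\fc(\QQ^k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constraint}}

Let $x\in\fh(V)$ be a leading term, in order $n$, of a linear combination $z$ of classes of loops. The graphs in $x$ have $h=n-1$ hairs. If $h=1$ there is nothing to prove, so let $h\geq2$.

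Take $a=(a_1,\dots,a_k)$ with sum $h$. The class $\psi_az$ is a combination of loops in $\bL_h$, and it has the primitive leading term $\psi_ax$. Hence $\delta(\psi_az)$ is the part of $\psi_ax$ in which every colour occurs once. By Proposition~\ref{prop:delta}, this part lies in $\fc(\QQ^h)$.

Now give each of the $h$ strands the colour of the strand that it came from. This sends $\fc(\QQ^h)$ to $\fc(V)$. It sends $\delta(\psi_az)$ to $a_1!\cdots a_k!$ times the component of $x$ of multidegree $a$. So every component of $x$ lies in $\fc(V)$. \qed

\subsection{Some remarks and questions}

\subsubsection*{Higher differentials}

We have not used any degeneration of the spectral sequence. The weight systems of the Main Theorem do integrate, by Lemma~\ref{lem:dual}. What fails is the half of Kontsevich's theorem that is obvious in degree zero.

\subsubsection*{Primitives of trivial cocycles}

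It is asked in \cite{Mortier} whether a trivial $1$-cocycle given by an arrow germ formula is always the coboundary of a combination of arrow diagrams. Our cocycles behave like counterexamples to the analogous statement for the tower. They are exact on the space of string links, but they have no primitive at their own stage of the tower, since their principal parts are not zero. It would be interesting to describe their primitives, and to compare them with Hutchings' obstruction to integrating invariants of singular links \cite{Hutchings,BNS}.

\subsubsection*{Long knots}

With a single colour one has $\fc(\QQ)=\fh(\QQ)$, so Theorem~\ref{thm:constraint} gives no information.

\begin{question}
For long knots, is every element of $\cA_{1,n}$ realizable?
\end{question}

\section{Two-loop classes that no loop realizes}\label{sec:twoloop}

In this section we write $\ff=\ff(V)$, and $U=T(V)$ for its enveloping algebra. Recall that for any $\ff$-module $Q$, the homology $H_*(\ff;Q)$ is that of the complex $V\otimes Q\to Q$.

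\subsection{Two-loop graph homology}

Let $\ff\oplus\ff$ act on $U^{\otimes3}$, the first copy diagonally on the left and the second copy diagonally on the right. Let $G=S_3\times\ZZ/2$ be the automorphism group of the theta graph. The subgroup $S_3$ permutes the three factors. The generator of $\ZZ/2$ exchanges the two copies of $\ff$ and applies the antipode to each factor.

\begin{lemma}\label{lem:theta}
The two-loop part of $\cH(V)$ is isomorphic to $H_*(\ff\oplus\ff;U^{\otimes3})_G$, naturally with respect to homomorphisms of free Lie algebras.
\end{lemma}

\begin{proof}
A hairy graph with two loops consists of a core without univalent vertices, and of trees hanging from it. Send a trivalent hanging tree to the Lie monomial that it represents, and any other hanging tree to zero. This is a quasi-isomorphism, as one sees by filtering by the number of vertices of the core and using the Koszulness of the Lie operad.

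We obtain a complex that is natural in $\ff$. Let $C=\Lambda\ff$ be the Chevalley--Eilenberg coalgebra and let $\Omega C$ be its cobar construction. Each vertex at which the core has valence at least $3$ carries an element of $C$. Each chain of edges between such vertices carries an element of $\Omega C$. The core is a theta graph, a dumbbell or a figure eight.

The theta graphs span a subcomplex. The quotient is the cone of the map that splits a figure eight into a dumbbell. These two cores have the same automorphism group, and the map is induced by the cobar resolution $C\to C\otimes\Omega C\otimes C$. Hence the quotient is acyclic.

The subcomplex is $\big(C\otimes(\Omega C)^{\otimes3}\otimes C\big)_G$. No sign character occurs, since all automorphisms of the theta graph preserve its orientation as a Jacobi diagram. The quasi-isomorphism $\Omega C\to U$ turns this into the $G$-coinvariants of the Chevalley--Eilenberg complex of $\ff\oplus\ff$ with coefficients in $U^{\otimes3}$.
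\end{proof}

Let $Q=U\otimes U$, with the adjoint action of $\ff$. The module $U^{\otimes3}$ is induced from the module $Q\otimes1$ over the diagonal of $\ff\oplus\ff$. By Shapiro's lemma,
\begin{equation}\label{eq:shapiro}
H_*(\ff\oplus\ff;U^{\otimes3})\cong H_*(\ff;Q),\qquad\text{so that}\qquad \fh(V)\cong H_1(\ff;Q)_G .
\end{equation}
In particular, two-loop homology lives in degrees $0$ and $1$.

\subsection{An example of order $17$}

\begin{theorem}\label{thm:16}
The sign representation of $S_{16}$ occurs in $\fh[16]$, and no non-zero element of $\fh[16]$ that transforms by the sign is realizable.
\end{theorem}

\begin{proof}
The homology in Lemma~\ref{lem:theta} is computed by the complex $(\QQ\oplus V)\otimes U^{\otimes3}\otimes(\QQ\oplus V)$, where the two outer copies of $V$ have degree $1$. Let $p_j$ be the power sums, regarded as characters of $GL(V)$. The character of $U$ is $1/(1-p_1)$, and the trace of the antipode on $U$ is $(1-p_1)/(1-p_2)$. Averaging over $G$, we find that the Euler characteristic of two-loop homology is
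\[
\frac1{12}\left[\frac1{1-p_1}+6\,\frac{1-p_1}{1-p_2}+2\,\frac{(1-p_1)^2}{1-p_3}+\frac{(1-p_1)^3}{(1-p_2)^2}+2\,\frac{(1-p_2)(1-p_3)}{1-p_6}\right].
\]
For even $k$, the multiplicity of the sign representation of $S_k$ is the coefficient of $t^k$ after the substitution $p_j=-t^j$. For $k=16$ it equals
\[
\tfrac1{12}(1+6-4-15+0)=-1 .
\]
So the sign representation occurs in degree $1$, in agreement with \cite{CCTW}.

If $x\in\fh[16]$ is a leading term of a combination $z$ of loops, then $x=\delta(z)$. By Proposition~\ref{prop:delta} and Lemma~\ref{lem:symbol}, the element $x$ lies in a sum of quotients of the permutation representation of $S_{16}$ on cyclic words. This representation does not contain the sign, because each cyclic word is fixed by a $16$-cycle, which is an odd permutation.
\end{proof}

\subsection{Two strands or more}

\begin{theorem}\label{thm:count}
Let $k=\dim V\geq2$. As $h\to\infty$, the part of $\fh(V)/\fc(V)$ with $h$ hairs has dimension at least
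\[
\Big(\frac13+o(1)\Big)\,\frac{k^h(\log h)^3}{h^2}.
\]
\end{theorem}

\begin{proof}
We first describe the action of $G$ on $H_1(\ff;Q)$. The isomorphism \eqref{eq:shapiro} is induced in one direction by $a\otimes b\mapsto a\otimes b\otimes1$, and in the other by
\[
a\otimes b\otimes e\mapsto\sum aS(e')\otimes bS(e'').
\]
Hence a set of generators of $G$ acts through the following automorphisms of the $\ff$-module $Q$:
\[
a\otimes b\mapsto b\otimes a,\qquad a\otimes b\mapsto\sum aS(b')\otimes S(b''),\qquad a\otimes b\mapsto S(a)\otimes S(b).
\]
They preserve the Poincar\'e--Birkhoff--Witt filtration. On the associated graded module $\Sym(\ff\otimes\QQ^2)$, they act through matrices in $GL_2(\ZZ)$. They also preserve the submodule $Q_1$ spanned by the elements $u^i\otimes u^j$ with $u\in\ff$.

Symmetrization is an isomorphism of $\ff$-modules
\[
Q\cong\Sym(\ff\otimes\QQ^2)=\bigoplus_\lambda S_\lambda\ff\otimes S_\lambda\QQ^2,
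\]
where the $S_\lambda$ are the Schur functors. It identifies $Q_1$ with the sum of the terms in which $\lambda$ has at most one row. In particular $Q_1$ is a direct summand, and the map
\[
\fh(V)=H_1(\ff;Q)_G\longrightarrow H_1(\ff;Q/Q_1)_G
\]
is onto. This map kills $\fc(V)$, since a class that comes from a one-dimensional Lie algebra has its coefficients in $Q_1$.

The group $GL_2(\ZZ)$ acts trivially on $S_{(2,2)}\QQ^2=\det^2$, and taking $G$-coinvariants is exact. So $H_1(\ff;S_{(2,2)}\ff)$ is a subquotient of $\fh(V)/\fc(V)$. Let $d_h$ be the dimension of the part of $S_{(2,2)}\ff$ with $h$ letters. The corresponding part of $H_1(\ff;S_{(2,2)}\ff)$ has dimension at least $kd_{h-1}-d_h$.

It remains to estimate this number. By Witt's formula, the Hilbert series of $\ff$ is
\[
\ell(t)=-\sum_{j\geq1}\frac{\mu(j)}j\log(1-kt^j),
\]
and that of $S_{(2,2)}\ff$ is
\[
D(t)=\sum_hd_ht^h=\frac{\ell(t)^4+3\ell(t^2)^2-4\ell(t)\ell(t^3)}{12}.
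\]
Put $s=kt$ and $\Lambda=-\log(1-s)$. Then $D$ is the sum of $\Lambda^4/12$ and of a polynomial of degree at most $3$ in $\Lambda$, whose coefficients are holomorphic for $|s|<\sqrt k$.

For $j\geq1$, the coefficient of $s^h$ in $-(1-s)\Lambda^j$ is asymptotic to $j(\log h)^{j-1}/h^2$. Multiplication by a function that is holomorphic in a larger disc does not increase this order of magnitude \cite{FO}. Since $kd_{h-1}-d_h$ is the coefficient of $t^h$ in $-(1-kt)D(t)$, we get
\[
kd_{h-1}-d_h\sim\frac{k^h(\log h)^3}{3h^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:constraint}, the codimension of $R_n$ in $\cA_{1,n}$ is at least the dimension of the part of $\fh(V)/\fc(V)$ with $n-1$ hairs. By Theorem~\ref{thm:count}, this exceeds $k^n/n^2$ when $n$ is large. By Theorem~\ref{thm:16}, the codimension is positive for $k=16$ and $n=17$. Lemma~\ref{lem:dual} concludes the proof.
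\end{proof}

\begin{remark}
For a discrete free group $F$ acting on $\QQ[F\times F]$ by conjugation, the group $H_1(F;\QQ[F\times F])$ is generated by commuting pairs, since any other pair has a trivial centralizer. Theorem~\ref{thm:count} shows that this property is lost when $F$ is replaced with its Lie algebra. Loops of string links behave like the group, whereas weight systems only see the Lie algebra.
\end{remark}

\end{document}
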